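\documentclass[11pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath, mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand{\ii}{{\rm i}}
\newcommand{\eee}{{\rm e}}
\newcommand{\dd}{{\rm d}}
\newcommand{\bS}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\ind}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\artanh}{artanh}
\DeclareMathOperator{\vol}{vol}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{open}[theorem]{Open question}
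\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Extremal face numbers of Poisson zero cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Among stationary Poisson hyperplane tessellations of $\R^d$, the expected vertex number of the zero cell is smallest for parallel tessellations and largest for isotropic ones. We decide whether this extends to all face numbers. For the minimum it does. For the maximum it does not: isotropy fails to maximize the expected number of facets for every $d\geq 57$, and for large $d$ it fails in all codimensions up to $(1-\frac\pi4-o(1))d$. It is nevertheless optimal up to a factor $C^k$ in codimension $k$, where $C$ is an absolute constant. For example, the expected number of facets always lies between $2d$ and $3d^{3/2}$.
\end{abstract}

\maketitle

\section{Main results}

\subsection{Zero cells with an arbitrary directional distribution}
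Let $d\geq 3$ and let $\bS$ be the unit sphere in $\R^d$. A \textit{directional distribution} is an even probability measure $\varphi$ on $\bS$ which is not concentrated on a great subsphere. Take a Poisson process $\{(u_i,t_i)\}$ on $\bS\times(0,\infty)$ with intensity $2\varphi(\dd u)\dd t$. The hyperplanes $\{\la u_i,\cdot\ra=t_i\}$ generate a stationary Poisson hyperplane tessellation. Its \textit{zero cell}
$$
\cZ_\varphi:=\{x\in\R^d:\la u_i,x\ra\leq t_i\text{ for all }i\}
$$
is a.s.\ a simple polytope; see~\cite[Chapter~10]{SW}. We denote its expected number of faces of codimension $k$ by
$$
F_k(\varphi):=\E f_{d-k}(\cZ_\varphi),\qquad k\in\{1,\ldots,d\}.
$$
These numbers do not change if $\varphi$ is multiplied by a constant, or if an invertible linear map is applied to the tessellation. The uniform distribution $\sigma$ gives the \textit{isotropic} tessellation. If $\varphi$ is supported by $d$ antipodal pairs, the tessellation is called \textit{parallel}.

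For vertices, the extremal distributions are classical. The number $F_d(\varphi)$ is a constant multiple of the volume product of a zonoid, and
\begin{equation}\label{eq:classical}
2^d\leq F_d(\varphi)\leq F_d(\sigma),
\end{equation}
with equality on the left for parallel tessellations. The upper bound, due to Schneider~\cite{Sch82}, is the Blaschke--Santal\'o inequality, and the lower bound is Reisner's inequality~\cite{Rei85,Rei86}; see~\cite[Theorem~10.4.9]{SW}. The same two types of tessellations are extremal for the expected vertex numbers of volume-weighted faces~\cite{Sch09} and for the variance of the vertex number of the typical cell~\cite{Sch16}.

Are they extremal for the other face numbers of the zero cell, too? For $k=d-1$, and for all $k$ if $d=3$, this follows from~\eqref{eq:classical} by the linear relations between the face numbers of a simple polytope. To our knowledge, both halves of the question have been open in all remaining cases. The question has recently become relevant to the analysis of ranking algorithms; see Example~\ref{ex:ranking}.

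The isotropic values themselves are well understood. Kabluchko~\cite{K20,K21} showed that
\begin{equation}\label{eq:A}
F_k(\sigma)=\frac{\pi^k}{k!}A[d,k],\qquad
A[d,k]:=\frac{d!}{(d-k)!}\,\frac1{\pi\ii}\int_{\Re z=\pi/2}\frac{z^{d-k}}{(\sin z)^{d+1}}\dd z,
\end{equation}
where vertical lines are always oriented upwards. In~\cite{K23} he obtained the high-dimensional behavior of these numbers by moving the contour to a saddle point. In particular, by~\cite[Theorem~1.1]{K23}, for fixed $k$ we have
\begin{equation}\label{eq:A_asympt}
A[d,k]\sim\frac{(d^3/6)^{k/2}}{\Gamma(\frac k2+1)},\qquad d\to\infty,
\end{equation}
so that $F_1(\sigma)\sim\sqrt{2\pi/3}\,d^{3/2}$. We shall show that the second variation of $F_k$ at $\sigma$ is a contour integral of the same type, and use the method of~\cite{K23} to find its sign.

\subsection{Isotropy is not optimal}
Let $Y\neq0$ be a real spherical harmonic of even degree. We say that $Y$ \textit{increases} $F_k$ if
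$$
F_k\big((1+\eps Y)\sigma\big)>F_k(\sigma)\qquad\text{for all sufficiently small }\eps\neq0,
$$
and that it \textit{decreases} $F_k$ if the opposite strict inequality holds. In the first case, $\sigma$ is not even a local maximizer of $F_k$.

\begin{theorem}\label{theo:facets}
If $d\geq57$, then every spherical harmonic of degree $6$ increases $F_1$. In particular, the isotropic tessellation does not maximize the expected number of facets of the zero cell.
\end{theorem}

An explicit counterexample is thus given by the density $1+\eps\Re(u_1+\ii u_2)^6$ on $\bS$, for small $\eps$. The effect persists for a positive proportion of all codimensions. For perturbations of fixed degree it ends at a sharp threshold.

\begin{theorem}\label{theo:threshold}
Let $\lambda_c:=1-\frac\pi4=0.2146\ldots$.
\begin{itemize}
\item[(a)] For every $\lambda<\lambda_c$ there is $d_0$ such that, whenever $d\geq d_0$ and $1\leq k\leq\lambda d$, some spherical harmonic increases $F_k$.
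\item[(b)] Let $k=k(d)\sim\lambda d$ with $\lambda\in[\lambda_c,1)$, and fix an even $\ell\geq4$. For all sufficiently large $d$, every spherical harmonic of degree $\ell$ decreases $F_k$.
\end{itemize}
\end{theorem}

\subsection{Bounds valid for all directional distributions}
The lower bound in~\eqref{eq:classical} does extend to the whole $f$-vector.

\begin{theorem}\label{theo:min}
For every directional distribution $\varphi$ and every $k\in\{1,\ldots,d\}$ we have
$$
F_k(\varphi)\geq2^k\binom dk,
$$
with equality if and only if the tessellation is parallel.
\end{theorem}

The short proof follows an idea of Reisner~\cite{Rei85}, who treated vertices by applying the B\'ar\'any--Lov\'asz theorem to a centrally symmetric random polytope. We show that passing to such a polytope preserves all expected face numbers, and then use Stanley's theorem~\cite{Sta}.

The upper bound in~\eqref{eq:classical} extends in the following weaker form.

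\begin{theorem}\label{theo:max}
For every directional distribution $\varphi$ we have
\begin{equation}\label{eq:three}
F_1(\varphi)\leq3d^{3/2}.
\end{equation}
Moreover, there are absolute constants $C_1,C_2>0$ such that for all $1\leq k\leq d$,
\begin{equation}\label{eq:order}
\left(\frac{C_1d}{k}\right)^{3k/2}\leq F_k(\sigma)\leq\sup_\varphi F_k(\varphi)\leq\left(\frac{C_2d}{k}\right)^{3k/2}.
\end{equation}
\end{theorem}

By~\eqref{eq:A_asympt}, the constant $3$ cannot be replaced by anything smaller than $\sqrt{2\pi/3}=1.447\ldots$. The proof tracks a L\"owner ellipsoid as the intensity of the process grows. Extremal ellipsoids were used for a related deterministic quantity, the disagreement coefficient in active learning, by Friedman~\cite{Fri} and Mahalanabis~\cite{Mah}.

\begin{example}\label{ex:ranking}
Bodini~\cite[Theorems~1.2 and~1.3]{Bod} studied the number $M_n$ of queries made by the active ranking algorithm of Jamieson and Nowak on $n$ i.i.d.\ points whose density is bounded above and below on a convex body in $\R^d$. He proved that $\E M_n/\log n$ converges to twice an average of the numbers $F_1(\varphi)$ over a family of directional distributions. He bounded this limit from above by $2F_1(\sigma)$ in dimensions $2$ and $3$, and from below by $(2+o(1))\sqrt{2\pi/3}\,d^{3/2}$ for rotationally invariant densities. Theorems~\ref{theo:min} and~\ref{theo:max} give, for all densities in his model,
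$$
4d\leq\lim_{n\to\infty}\frac{\E M_n}{\log n}\leq6d^{3/2}.
$$
Hence the worst case has the exact order $d^{3/2}$.
\end{example}

The order of $\sup_\varphi F_k(\varphi)$ is given by~\eqref{eq:order}, but we do not determine its exact value.

\begin{open}
Which distributions maximize $F_1$? Is $\sigma$ a global maximizer of $F_k$ when $d$ is large and $k\sim\lambda d$ with $\lambda>\lambda_c$?
\end{open}

\subsection{Exact formulas}
Theorems~\ref{theo:facets} and~\ref{theo:threshold} rest on two identities. The first one extends the volume product formula from vertices to all faces. For $y\in\R$ and $x,p\in\R^d\setminus\{0\}$ put
\begin{align*}
\Phi(x)&:=\int_\bS|\la u,x\ra|\,\varphi(\dd u),\\
\Psi_y(x,p)&:=\int_\bS\Big(\ii\,|\la u,x\ra|\log|\la u,p\ra|+\pi\big(y+\tfrac12\big)\la u,x\ra\sgn\la u,p\ra\Big)\varphi(\dd u),
\end{align*}
and let $g_y$ be the restriction of $\Psi_y(x,p)/\Phi(x)$ to $\bS\times\bS$. For a function $g$ on $\bS\times\bS$, let $Dg$ be the $(d-1)\times(d-1)$ matrix of its mixed derivatives $\nabla_x\nabla_pg$, taken in positively oriented orthonormal bases of the two tangent spaces. Define
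$$
\cE(g):=\int_\bS\int_\bS g\,\det Dg\;\dd x\,\dd p,
$$
with respect to surface measure. This is an analogue of the Monge--Amp\`ere energy of K\"ahler geometry.

\begin{theorem}\label{theo:energy}
If $\varphi$ has a smooth density, then
$$
\sum_{k=1}^dF_k(\varphi)y^k=\frac{(d-1)!}{(2\pi)^d}\big(\cE(g_y)-\cE(g_0)\big).
$$
\end{theorem}

For the second identity we need three operations on polynomials $q(c)$:
\begin{gather*}
\tau q:=(d+1)cq-(1-c^2)q',\qquad
q^\sharp(c):=\frac12\int_{-1}^1\frac{q(c)-q(t)}{c-t}\dd t,\\
J_{d,k}[q]:=\frac{d!}{(d-k)!}\,\frac1{\pi\ii}\int_{\Re z=\pi/2}q(\ii\cot z)\frac{z^{d-k}}{(\sin z)^{d+1}}\dd z.
\end{gather*}
Thus $J_{d,k}[1]=A[d,k]$ and $(c^n)^\sharp=\sum_{j\leq n,\,j\text{ odd}}c^{n-j}/j$. Put $R_0:=0$. For even $\ell\geq2$ put $L_\ell:=\sum_{j\leq\ell-3,\,j\text{ odd}}c^j/j$ and
\begin{equation}\label{eq:R}
R_\ell:=d-\binom d2(\ell-2)+(\ell-1)\Big(\tau\big((c^{\ell-2})^\sharp\big)-d\,c^{\ell-2}+(d-1)\tau L_\ell-\tau^2\big(L_\ell^\sharp\big)\Big).
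\end{equation}

\begin{theorem}\label{theo:second}
Let $Y\neq0$ be a real spherical harmonic of even degree $\ell\geq2$. Let $\sum_jp_jt^j$ be the Gegenbauer polynomial of degree $\ell$ associated with $\bS$, normalized to equal $1$ at $t=1$, and put $\widehat R_\ell:=\sum_jp_jR_j$. There is a constant $a(Y)>0$ such that for all $k\in\{1,\ldots,d\}$,
$$
F_k\big((1+\eps Y)\sigma\big)=\frac{\pi^k}{k!}\Big(A[d,k]+a(Y)\,J_{d,k}[\widehat R_\ell]\,\eps^2\Big)+O(\eps^3),\qquad\eps\to0.
$$
\end{theorem}

\begin{example}
Formula~\eqref{eq:R} gives $R_2=0$, as the linear invariance of $F_k$ requires, and
\begin{equation}\label{eq:R46}
R_4=-(d+1)(6c^2+d-3),\qquad R_6=-\frac{d+1}9\big(60c^4+5(d+11)c^2+18d-50\big).
\end{equation}
\end{example}

\section{Proofs}

\subsection{Proof of Theorem~\ref{theo:energy}}
Call a complex function $g$ on $\bS\times\bS$ \textit{admissible} if it is Lipschitz and the weak derivative $Dg$ lies in $L^r$ for all $r<\infty$. Scalar products are extended bilinearly to complex vectors. We write $M:M'$ for $\sum_{i,j}M_{ij}M'_{ij}$ and $\cof M$ for the cofactor matrix. For admissible $g,g_1,g_2$ we have
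$$
\iint g_1\,\cof Dg:Dg_2=-\iint\la\nabla_xg_1,(\cof Dg)\nabla_pg_2\ra=\iint g_2\,\cof Dg:Dg_1 .
$$
For smooth functions, this is Stokes' theorem for the forms $g_1\,\dd_pg_2\wedge\Omega^{d-2}$ and $g_2\,\dd_xg_1\wedge\Omega^{d-2}$, where $\Omega:=\dd_x\dd_pg$ is closed. The general case follows by convolution on $SO(d)\times SO(d)$. Since $\cof Dg:Dg=(d-1)\det Dg$, the derivatives of $\cE$ along a smooth path of admissible functions are
\begin{equation}\label{eq:variations}
\dot\cE=d\iint\dot g\det Dg,\qquad
\ddot\cE=d\iint\Big(\ddot g\det Dg-\la\nabla_x\dot g,(\cof Dg)\nabla_p\dot g\ra\Big).
\end{equation}

For $\delta>0$ consider the $d\times d$ matrix
$$
M_\delta(x,p):=\int_\bS uu^\top\,\frac{(2y+1)\delta+\ii\la u,p\ra\sgn\la u,x\ra}{\delta^2+\la u,p\ra^2}\,\varphi(\dd u),
$$
and let $s$ be the sine of the angle between $x$ and $p$.

\begin{lemma}\label{lem:regular}
We have $\|M_\delta(x,p)\|\leq C(1+|\log s|)/|p|$, with $C$ independent of $\delta,x,p$. As $\delta\downarrow0$, the matrices $M_\delta$ converge a.e.\ to the weak mixed Hessian $\partial_x\partial_p\Psi_y$. The function $g_y$ is admissible.
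\end{lemma}
\begin{proof}
By scaling, assume that $|x|=|p|=1$. Write $u=rp+\sqrt{1-r^2}\,w$ with $w\in\bS\cap p^\perp$. The real part of $M_\delta$ integrates a continuous function of $r$ against the Poisson kernel, so it is bounded and converges. In the imaginary part, pair $r$ with $-r$. The two values of $\sgn\la u,x\ra$ differ only if $\sqrt{1-r^2}\,|\la w,x\ra|\leq|r|$, and such $w$ have measure at most $C\min(1,|r|/s)$. For all other $w$, the paired terms cancel up to a bounded quantity because the density of $\varphi$ is smooth. So the integrand in $r$ is dominated by $C\min(1/|r|,1/s)$. This gives the bound and the convergence.

Next, $M_\delta$ is the mixed Hessian of the function obtained from $\Psi_y$ by replacing $\log|r|$ with $\frac12\log(\delta^2+r^2)$ and $\sgn r$ with $\frac2\pi\arctan(r/\delta)$. These functions converge to $\Psi_y$ locally uniformly. Their $x$-gradients are locally bounded uniformly in $\delta\leq1$, since the logarithm is integrable. So are their $p$-gradients, by the same pairing, since $|\la u,x\ra|$ is Lipschitz in $u$. The remaining claims follow.
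\end{proof}

We now compute $G(y):=\sum_{k=1}^dkF_k(\varphi)y^{k-1}$. Every face of codimension $k$ lies in exactly $k$ hyperplanes of the process. Hence $kf_{d-k}(\cZ_\varphi)$ counts the pairs $(H,F)$ in which $H$ is a hyperplane of the process, $F$ is a face of codimension $k-1$ of the zero cell of the remaining hyperplanes, and $H$ cuts $F$. Let $h(F,\cdot)$ be the support function of $F$. As $\varphi$ is even, the Mecke formula gives
$$
kF_k(\varphi)=2\,\E\sum_F\int_\bS h(F,v)\varphi(\dd v),
$$
where $F$ runs through the faces of $\cZ_\varphi$ of codimension $k-1$.

Let $x$ be a vertex of $F$, let $U$ be the matrix whose columns are the outer normals $u_1,\ldots,u_d$ of $\cZ_\varphi$ at $x$, and let $\lambda:=U^{-1}v$. For a.e.\ $v$, we have $h(F,v)=\la v,x\ra$ if and only if $\lambda_i>0$ for every $i$ whose hyperplane does not contain $F$. Apply the Mecke formula to the $d$ hyperplanes through $x$ and substitute $t_i=\la u_i,x\ra$. This yields
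\begin{equation}\label{eq:G}
G(y)=\frac{2^{d+1}}{d!}\int_{\R^d}\eee^{-\Phi(x)}I(x)\,\dd x,
\end{equation}
where
$$
I(x):=\int_{\bS^d}|\det U|\prod_{i=1}^d\ind_{\{\la u_i,x\ra>0\}}\int_\bS\la v,x\ra\prod_{i=1}^d\big(y+\ind_{\{\lambda_i>0\}}\big)\,\varphi(\dd v)\,\varphi^{\otimes d}(\dd U)
$$
and $\bS^d$ stands for the $d$-fold product of $\bS$.

Choose an even $\chi\in C_c^\infty(\R^d\setminus\{0\})$ such that $\chi(v)\dd v$ and $\varphi$ give the same integral to every positively $1$-homogeneous function. We may replace $\la v,x\ra\varphi(\dd v)$ by $\chi_x(v)\dd v$, where $\chi_x(v):=\la v,x\ra\chi(v)$. Insert the factor $\eee^{-\delta\sum|\lambda_i|}$ and substitute $v=U\lambda$, which produces a second factor $|\det U|$. Then write $\chi_x(v)=(2\pi)^{-d}\int\widehat\chi_x(p)\eee^{\ii\la p,v\ra}\dd p$. The integral over $\lambda$ factorizes, with
$$
\int_\R\big(y+\ind_{\{t>0\}}\big)\eee^{-\delta|t|+\ii tr}\dd t=\frac{(2y+1)\delta+\ii r}{\delta^2+r^2}.
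$$
The integral over $U$ is evaluated by Andr\'eief's identity
$$
\int(\det U)^2\prod_{i=1}^d\nu(\dd u_i)=d!\,\det\int uu^\top\nu(\dd u),
$$
valid for complex measures $\nu$ on $\bS$. After symmetrizing under $u\mapsto-u$, the matrix on the right becomes $\frac12M_\delta$. Therefore
$$
I(x)=\frac{d!}{(4\pi)^d}\lim_{\delta\downarrow0}\int_{\R^d}\widehat\chi_x(p)\det M_\delta(x,p)\,\dd p
=\frac{d!}{(4\pi)^d}\int_{\R^d}\widehat\chi_x(p)\det(\partial_x\partial_p\Psi_y)\,\dd p.
$$
Dominated convergence applies by Lemma~\ref{lem:regular}, because $\widehat\chi_x$ is an odd Schwartz function and so is $O(|p|)$ at the origin. The determinant is homogeneous of degree $-d$ in $p$, and Dirichlet's integral gives
$$
\int_0^\infty\widehat\chi_x(\rho p)\frac{\dd\rho}\rho=-\frac{\ii\pi}2\int_\bS\la v,x\ra\sgn\la v,p\ra\,\varphi(\dd v)=-\frac\ii2\,\partial_y\Psi_y(x,p).
$$

For $|p|=1$ we have $\partial_p\Psi_y=\Phi(x)\big(\ii p+\nabla_pg_y(x/|x|,p)\big)$. Differentiate this in the direction $x$ and in the directions tangent to $\bS$ at $x$, and subtract multiples of the first row from the others. This shows that $\det(\partial_x\partial_p\Psi_y)=\ii\,\Phi(x)^d\det Dg_y$ on $\bS\times\bS$. Finally, $I$ is $1$-homogeneous, so the radial integration in~\eqref{eq:G} contributes $d!\,\Phi(x)^{-d-1}$. Altogether,
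\begin{equation}\label{eq:G_final}
G(y)=\frac{d!}{(2\pi)^d}\iint\partial_yg_y\,\det Dg_y=\frac{(d-1)!}{(2\pi)^d}\,\frac{\dd}{\dd y}\cE(g_y),
\end{equation}
where the last step is~\eqref{eq:variations}. Integration over $y$ proves the theorem. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:second}}
We first perturb by Hermite polynomials and pass to spherical harmonics at the end. Let $\xi$ be a standard Gaussian vector in $\R^d$. For a multi-index $\nu$ of even length, define a signed measure $\varphi_\nu$ on $\bS$ by requiring that
$$
\int_\bS K\dd\varphi_\nu=\sqrt{\frac{\pi}{2\,\nu!}}\;\E\big[\mathrm{He}_\nu(\xi)K(\xi)\big]=\sqrt{\frac{\pi}{2\,\nu!}}\;\partial_m^\nu\,\E K(\xi+m)\Big|_{m=0}
$$
for positively $1$-homogeneous $K$. Its density is an even polynomial, and $\varphi_0$ is the multiple of $\sigma$ for which $\Phi=1$ on $\bS$. Fix an even $\ell\geq2$. We shall sum the second variations along the paths $\varphi_0+\eps\varphi_\nu$ over $|\nu|=\ell$.

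\smallskip\noindent\textit{Step 1: Reduction to a one-dimensional integral.}
For $x,p\in\bS$ write $c=\la x,p\ra=\cos\theta$ and $s=\sin\theta$. For $m\in\R^d$ write $\alpha=\la m,x\ra$ and $\beta=\la m,p\ra$. Let $X,X'$ be jointly Gaussian standard variables with correlation $c$, and set
\begin{align*}
\eta(\alpha)&:=\sqrt{\pi/2}\;\E|X+\alpha|,\\
B(\alpha,\beta,c)&:=\sqrt{\pi/2}\;\E\Big[\ii\,|X+\alpha|\log|X'+\beta|+\pi\big(y+\tfrac12\big)(X+\alpha)\sgn(X'+\beta)\Big].
\end{align*}
Put $g(c):=B(0,0,c)$ and $\Theta:=B-g\eta$. Let $H_\nu(x)$ and $g_\nu(x,p)$ be the values of $\partial^\nu_m\eta/\sqrt{\nu!}$ and $\partial^\nu_m\Theta/\sqrt{\nu!}$ at $m=0$. The function $g_y$ of the measure $\varphi_0+\eps\varphi_\nu$ equals
\begin{equation}\label{eq:expansion}
g+\frac{\eps g_\nu}{1+\eps H_\nu}=g+\eps g_\nu-\eps^2H_\nu g_\nu+O(\eps^3),
\end{equation}
up to a summand which comes from $\log|\xi|$ and depends on neither $p$ nor $y$. Such a summand does not affect~\eqref{eq:G_final}, so we discard it.

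By Plackett's identity~\cite{Pla} for the bivariate normal density, $K:=B_{\alpha\beta}=B_c$. Explicitly,
\begin{equation}\label{eq:K}
K=\sqrt{\pi/2}\;\E\Big[\ii\sgn(X+\alpha)\,\mathrm{p.v.}\frac1{X'+\beta}+2\pi\big(y+\tfrac12\big)\delta_0(X'+\beta)\Big].
\end{equation}
In the plane of $x$ and $p$, choose coordinates with $x=(1,0)$ and $p=(c,s)$, and let $n_\omega:=(\cos\omega,\sin\omega)$. Write the projection of $\xi+m$ to this plane as $\rho(\sin\omega,-\cos\omega)$ with $\rho\in\R$ and $0<\omega<\pi$. Then $X+\alpha=\rho\sin\omega$ and $X'+\beta=\rho\sin(\omega-\theta)$. The Jacobian $|\rho|$ cancels in~\eqref{eq:K}, and integration over $\rho$ gives
\begin{equation}\label{eq:Lambda}
K=\Lambda\big(\eee^{-\la m,n_\omega\ra^2/2}\big),\qquad
\Lambda(f):=\pi\big(y+\tfrac12\big)f(\theta)+\frac\ii2\,\mathrm{p.v.}\!\int_0^\pi\frac{f(\omega)\,\dd\omega}{\sin(\omega-\theta)}.
\end{equation}
In particular,
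$$
g'(c)=\Lambda(1)=Z:=\pi\big(y+\tfrac12\big)+\ii\artanh c,\qquad Z'=\ii/s^2.
$$

Complete the unit tangent vectors $e_x:=(p-cx)/s$ and $e_p:=(cp-x)/s$ by the same orthonormal basis of $\{x,p\}^\perp$. Note that $\la e_x,p\ra=s$, $\la e_p,x\ra=-s$ and $\la e_x,e_p\ra=c$. In these equally oriented bases, $Dg=\operatorname{diag}(cZ-\ii,Z,\ldots,Z)$. For a unit vector $e\perp x,p$ put
$$
G_0:=\sum_{|\nu|=\ell}H_\nu g_\nu,\quad
G_\parallel:=\sum_{|\nu|=\ell}\la\nabla_xg_\nu,e_x\ra\la\nabla_pg_\nu,e_p\ra,\quad
G_\perp:=\sum_{|\nu|=\ell}\la\nabla_xg_\nu,e\ra\la\nabla_pg_\nu,e\ra.
$$
These functions are bounded and, by rotational invariance, depend on $c$ only. The image of the measure $\dd x\,\dd p$ under $c$ is $\frac{2(2\pi)^{d-1}}{(d-2)!}s^{d-3}\dd c$.

Let $Q(y)$ be the coefficient of $\eps^2$ in $\frac{(d-1)!}{(2\pi)^d}\cE$, evaluated at~\eqref{eq:expansion} and summed over $|\nu|=\ell$. By~\eqref{eq:variations},
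$$
Q(y)=-\frac{d(d-1)}\pi\int_{-1}^1s^{d-3}\Big((cZ-\ii)Z^{d-2}G_0+\frac12Z^{d-2}G_\parallel+\frac{d-2}2(cZ-\ii)Z^{d-3}G_\perp\Big)\dd c.
$$
Integrate the first and third terms by parts, using $(s^nZ^n)'=-n(cZ-\ii)s^{n-2}Z^{n-1}$. The boundary terms vanish, and we obtain
\begin{equation}\label{eq:Q}
Q(y)=\frac1\pi\int_{-1}^1s^{d-1}\Big(\binom d2Z^{d-2}G_1-d\,Z^{d-1}G_0'\Big)\dd c,\qquad
G_1:=\frac{cG_\perp-G_\parallel}{s^2}-G_\perp'.
\end{equation}

\smallskip\noindent\textit{Step 2: A cancellation.}
For smooth functions of $m$ define
$$
[f,\tilde f]_j:=\sum_{|\nu|=j}\frac{\partial^\nu f(0)\,\partial^\nu\tilde f(0)}{\nu!}=\frac1{j!}\la\nabla_m,\nabla_{\tilde m}\ra^jf(m)\tilde f(\tilde m)\Big|_{m=\tilde m=0}.
$$
For every vector $v$ we have $[\la m,v\ra f,\tilde f]_j=[f,\partial_v\tilde f]_{j-1}$. On functions of $(\alpha,\beta)$ we have $\partial_{e_x}=s\partial_\beta$ and $\partial_{e_p}=-s\partial_\alpha$. If $f$ and $\tilde f$ are functions of $(\alpha,\beta,c)$, then the second expression for the pairing gives
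\begin{equation}\label{eq:derivative}
\frac{\dd}{\dd c}[f,\tilde f]_j=[f_c,\tilde f]_j+[f,\tilde f_c]_j+[f_\alpha,\tilde f_\beta]_{j-1}+[f_\beta,\tilde f_\alpha]_{j-1}.
\end{equation}
By these rules, $G_0=[\Theta,\eta]_\ell$ and $G_\perp=[\la m,e\ra\Theta_\alpha,\la m,e\ra\Theta_\beta]_\ell=[\Theta_\alpha,\Theta_\beta]_{\ell-1}$, while
\begin{align*}
G_\parallel&=\big[\la m,e_x\ra\Theta_\alpha+s\Theta_c,\ \la m,e_p\ra\Theta_\beta-s\Theta_c\big]_\ell\\
&=cG_\perp-s^2\Big([\Theta_{\alpha\alpha},\Theta_{\beta\beta}]_{\ell-2}+[\Theta_\alpha,\Theta_{\beta c}]_{\ell-1}+[\Theta_{\alpha c},\Theta_\beta]_{\ell-1}+[\Theta_c,\Theta_c]_\ell\Big).
\end{align*}
Three of the four terms in the last bracket also occur in $G_\perp'$, by~\eqref{eq:derivative}. What remains is $G_1=[\Theta_c,\Theta_c]_\ell-[\Theta_{\alpha\beta},\Theta_{\alpha\beta}]_{\ell-2}$. Since $\Theta_c=K-Z\eta$ and $\Theta_{\alpha\beta}=K$, we arrive at
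\begin{equation}\label{eq:G01}
G_1=[K-Z\eta,K-Z\eta]_\ell-[K,K]_{\ell-2},\qquad
G_0'=[K-Z\eta,\eta]_\ell+[B_\beta,\eta']_{\ell-1}.
\end{equation}

\smallskip\noindent\textit{Step 3: Evaluation of the pairings.}
For a polynomial $q$ put $\cC[q]:=Zq-\ii q^\sharp$. If $q$ is even, then symmetrizing under $\omega\mapsto\pi-\omega$ and substituting $t=\cos\omega$ gives
$$
\Lambda(q(\cos\omega))=\pi\big(y+\tfrac12\big)q(c)+\frac\ii2\,\mathrm{p.v.}\!\int_{-1}^1\frac{q(t)\,\dd t}{c-t}=\cC[q].
$$
For even $j$ let $N_j:=(\Lambda\otimes\Lambda)(\cos^j(\omega-\omega'))$. Then $N_0=Z^2$, and we claim that for odd $j$,
\begin{equation}\label{eq:N}
N_{j-1}-N_{j+1}=\frac{2\ii}j\,\cC[c^j].
\end{equation}
The left-hand side is $(\Lambda\otimes\Lambda)(\cos^{j-1}(\omega-\omega')\sin^2(\omega-\omega'))$. By the addition formula and the symmetry in $\omega,\omega'$, one factor $\sin(\omega-\omega')$ may be replaced by $2\sin(\omega-\theta)\cos(\omega'-\theta)$. Since $\Lambda(f(\omega)\sin(\omega-\theta))=\frac\ii2\int_0^\pi f$, applying $\Lambda$ in $\omega$ leaves $\frac{2\ii}j\Lambda(\cos^j\omega'\cos(\omega'-\theta))$. Now $\cos\omega'\cos(\omega'-\theta)=c-\sin\omega'\sin(\omega'-\theta)$, so the last value of $\Lambda$ is $c\,\cC[c^{j-1}]-\ii/j=\cC[c^j]$. This proves~\eqref{eq:N}.

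We have $\eta''(\alpha)=\eee^{-\alpha^2/2}$. Hence $\gamma:=\eta^{(\ell)}(0)\neq0$ and $\eta^{(\ell+2)}(0)=(1-\ell)\gamma$. For functions of one linear form each,
$$
[f(\la m,n\ra),\tilde f(\la m,\tilde n\ra)]_j=\frac{f^{(j)}(0)\,\tilde f^{(j)}(0)}{j!}\la n,\tilde n\ra^j.
$$
In the rest of this step we omit the common factor $\gamma^2/\ell!$. From~\eqref{eq:Lambda} we get
$$
[\eta,\eta]_\ell=1,\quad[K,\eta]_\ell=(1-\ell)\cC[c^\ell],\quad[K,K]_\ell=(\ell-1)^2N_\ell,\quad[K,K]_{\ell-2}=\ell(\ell-1)N_{\ell-2}.
$$
The function $B_\beta$ is given by~\eqref{eq:K} with an extra factor $X+\alpha$ under the expectation. By Gaussian integration by parts, $B_\beta=\alpha K+\la x,\nabla_mK\ra$. On the line $m=\alpha x$ this equals $\Lambda(\alpha\sin^2\omega\;\eee^{-\alpha^2\cos^2\omega/2})$, whence
$$
[B_\beta,\eta']_{\ell-1}=\ell(\ell-1)\,\cC[c^{\ell-2}-c^\ell].
$$
Inserting these values and~\eqref{eq:N} into~\eqref{eq:G01} yields
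\begin{align*}
G_1&=(2-\ell)Z^2+2(\ell-1)\big(Z\,\cC[c^\ell]+\ii\,\cC[L_\ell-c^{\ell-1}]\big),\\
G_0'&=-Z+(\ell-1)\,\cC[\ell c^{\ell-2}-(\ell+1)c^\ell].
\end{align*}
Since $\tau c^n=(d+1+n)c^{n+1}-nc^{n-1}$, the bracket in~\eqref{eq:Q} is
\begin{multline}\label{eq:bracket}
\Big(d-\binom d2(\ell-2)\Big)Z^d\\
+(\ell-1)\Big(d\,Z^{d-1}\cC[\tau c^{\ell-1}-c^{\ell-2}]+\ii\,d(d-1)Z^{d-2}\cC[L_\ell-c^{\ell-1}]\Big).
\end{multline}
We have $s^{d-1}\tau q=-(s^{d+1}q)'$, and therefore
\begin{equation}\label{eq:tau}
\int_{-1}^1s^{d-1}Z^n\,\tau q\,\dd c=\ii n\int_{-1}^1s^{d-1}Z^{n-1}q\,\dd c.
\end{equation}
Under the integral in~\eqref{eq:Q} we may thus make the replacements
$$
d\,Z^{d-1}\cC[q]\ \longrightarrow\ Z^d\big(d\,q-\tau(q^\sharp)\big),\qquad
\ii\,d(d-1)Z^{d-2}\cC[q]\ \longrightarrow\ Z^d\big((d-1)\tau q-\tau^2(q^\sharp)\big).
$$
For odd $q$ one checks on monomials that $(\tau q)^\sharp=\tau(q^\sharp)+q$. Consequently, the two terms containing $c^{\ell-1}$ cancel, and~\eqref{eq:bracket} turns into $Z^dR_\ell$.

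Finally, substitute $z=\frac\pi2+\ii\artanh c$. Then $c=\ii\cot z$, $s=1/\sin z$, $\dd c=s^2\dd z/\ii$ and $Z=z+\pi y$. Restoring the omitted factor, we find that the coefficient of $y^k$ in $Q(y)$ is
\begin{equation}\label{eq:Hermite}
\frac{\gamma^2}{\ell!}\cdot\frac{\pi^k}{k!}J_{d,k}[R_\ell].
\end{equation}

\smallskip\noindent\textit{Step 4: Spherical harmonics.}
The cosine transform acts on the spherical harmonics of each even degree as multiplication by a nonzero constant. So for every even polynomial $H$ on $\bS$ there is a unique perturbation of $\varphi_0$ with an even polynomial density and $\Phi=1+\eps H$ on $\bS$. By Theorem~\ref{theo:energy}, $F_k$ is analytic in $\eps$ along this perturbation. Its first-order coefficient is a rotation invariant linear form in $H$, and so vanishes on harmonics of positive degree. Its second-order coefficient is a rotation invariant quadratic form $\mathcal Q(H)$.

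A finite sum $\sum_ia_i\mathcal Q(H_i)$ depends only on the kernel $\sum_ia_iH_i(x)H_i(x')$, and does so linearly. We have $\sum_{|\nu|=j}H_\nu(x)H_\nu(x')=\eta^{(j)}(0)^2\la x,x'\ra^j/j!$. By~\eqref{eq:Hermite}, the kernel $\la x,x'\ra^j$ therefore has the value $\frac{\pi^k}{k!}J_{d,k}[R_j]$ for even $j\geq2$. This also holds for $j=0$, since a constant $H$ only rescales $\varphi_0$.

On the harmonics of degree $\ell$, the form $\mathcal Q$ is a multiple of $\int H^2\dd\sigma$, by irreducibility. Averaging over an orthonormal basis and using the addition theorem shows that the multiple is $\frac{\pi^k}{k!}J_{d,k}[\widehat R_\ell]$. The perturbation $(1+\eps Y)\varphi_0$ corresponds to a nonzero multiple $H$ of $Y$. The theorem follows with $a(Y):=\int H^2\dd\sigma$. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:facets}}
The Gegenbauer polynomial of degree $6$ is a positive multiple of $t^6-\frac{15}{d+8}t^4+\ldots$. By~\eqref{eq:R46} and $R_0=R_2=0$, the polynomial $\widehat R_6$ is a positive multiple of
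\begin{equation}\label{eq:R6hat}
R_6-\frac{15R_4}{d+8}=-\frac{d+1}{9(d+8)}\Big(60(d+8)c^4+5(d^2+19d-74)c^2+18d^2-41d+5\Big).
\end{equation}
We expand it in the polynomials $1$, $\tau^21=(d+1)((d+2)c^2-1)$ and
$$
\tau^41=(d+1)\big((d+2)(d+3)(d+4)c^4-(d+2)(6d+14)c^2+3d+5\big).
$$
Put $a_d:=(d^3-d)/6$ and $b_d:=(d-2)(d-3)(5d+7)/60$. Comparing coefficients shows that~\eqref{eq:R6hat}, multiplied by $\frac34(d+2)(d+3)(d+4)(d+8)$, equals
$$
-5(d+8)\big(b_d\,\tau^21+\tau^41\big)-9(d+2)(d+3)^2\big(a_d+\tau^21\big).
$$
By~\eqref{eq:tau} with $y=0$, we have $J_{d,k}[\tau^j1]=\ii^jA[d,k+j]$ for $k+j\leq d$. Hence, for $k\leq d-4$, the sign of $J_{d,k}[\widehat R_6]$ is that of
\begin{multline}\label{eq:Delta}
\Delta_{d,k}:=5(d+8)\big(b_dA[d,k+2]-A[d,k+4]\big)\\
-9(d+2)(d+3)^2\big(a_dA[d,k]-A[d,k+2]\big).
\end{multline}

To estimate $\Delta_{d,1}$ we move the contour to the imaginary axis, as in~\cite[Section~2.1]{K23}, after removing the singularity at the origin. Write $n:=d+1$ and $T_k:=\frac{(d-k)!}{d!}A[d,k]$.

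\begin{lemma}\label{lem:ratios}
For $d\geq5$ we have $T_3\geq\frac n9T_1$ and $T_5\leq\frac n{15}T_3+\frac{2n+1}{450}T_1$.
\end{lemma}
\begin{proof}
The derivative of $z^{n-k}(\sin z)^{-n}$ integrates to zero along the contour. This means that
$$
kT_k=\frac n{\pi\ii}\int_{\Re z=\pi/2}(1-z\cot z)\frac{z^{d-k}}{(\sin z)^n}\dd z.
$$
For $r=0,1,2$ put
$$
\rho_r(z):=\sum_{j=1}^\infty\frac{2(\pi j)^{-2r}}{\pi^2j^2-z^2},\qquad
I_r:=\frac n{\pi\ii}\int_{\Re z=\pi/2}\rho_r(z)\Big(\frac z{\sin z}\Big)^n\dd z.
$$
Then $1-z\cot z=z^2\rho_0$, $\rho_0=\frac13+z^2\rho_1$ and $\rho_1=\frac1{45}+z^2\rho_2$. It follows that
$$
T_1=I_0,\qquad3T_3=\frac n3T_1+I_1,\qquad5T_5=\frac n3T_3+\frac n{45}T_1+I_2.
$$
The integrand of $I_r$ is holomorphic and decays exponentially in the strip $0\leq\Re z\leq\frac\pi2$, so we may integrate over the imaginary axis. There, $z/\sin z>0$ and $0<\rho_r\leq\pi^{-2r}\rho_0$. Hence $I_1>0$ and $I_2\leq\pi^{-4}T_1\leq T_1/90$.
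\end{proof}

By~\eqref{eq:Delta},
$$
\frac{\Delta_{d,1}}{(d-1)A[d,1]}=5(d+8)(d-2)(d-3)S_1-9(d+2)(d+3)^2S_2,
$$
where
$$
S_1:=\frac{(d-2)(5d+7)}{60}\,\frac{T_3}{T_1}-(d-4)\frac{T_5}{T_1},\qquad
S_2:=\frac{dn}6-(d-2)\frac{T_3}{T_1}.
$$
Lemma~\ref{lem:ratios} and the inequality $(d-4)(2n+1)\leq n(2d-7)$ give
$$
S_1\geq\frac{d^2+9d+2}{60}\cdot\frac n9-\frac{n(2d-7)}{450}=\frac{n(d+4)(5d+13)}{2700},\qquad
S_2\leq\frac{n(d+4)}{18}.
$$
So $\Delta_{d,1}>0$ as soon as
$$
(d+8)(d-2)(d-3)(5d+13)-270(d+2)(d+3)^2=5d^4-242d^3-2291d^2-5872d-4236
$$
is positive. By Descartes' rule this polynomial has exactly one positive root, and its value at $d=57$ is $180900$. Theorem~\ref{theo:second} completes the proof. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:threshold}}
As in~\cite{K23}, let $\psi(\lambda)\in(0,\frac\pi2)$ be the solution of $\psi\cot\psi=1-\lambda$, for $0<\lambda<1$. The Taylor series $1-z\cot z=z^2/3+\ldots$ has nonnegative coefficients. Thus $\psi(\lambda)^2\leq3\lambda$, with asymptotic equality as $\lambda\to0$. The number $\lambda_c$ enters through the equivalence
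$$
\cot\psi(\lambda)>1\quad\Longleftrightarrow\quad\lambda<\lambda_c.
$$
We need the saddle-point estimate of~\cite[Section~2.3]{K23} in a form which also covers $k=o(d)$.

\begin{lemma}\label{lem:saddle}
Let $k\to\infty$ and $k/d\to\lambda\in[0,1)$, and put $z_0:=\psi(k/d)$. There is $b=b(\lambda)>0$ such that, for every fixed integer $j\geq0$,
$$
\frac1{\pi\ii}\int_{\Re z=\pi/2}\frac{(\cot z)^jz^{d-k}}{(\sin z)^{d+1}}\dd z\sim(\cot z_0)^j\sqrt{\frac2{\pi bk}}\;z_0^{-k}\Big(\frac{z_0}{\sin z_0}\Big)^{d+1}.
$$
In particular, $J_{d,k}[c^j]\sim(\ii\cot z_0)^jA[d,k]$.
\end{lemma}
\begin{proof}
By exponential decay we may move the contour to the line $z=z_0(1+\ii v/\sqrt k)$, $v\in\R$. Let $f(z):=\log(z/\sin z)$, so that $z^{d-k}(\sin z)^{-d}=\exp(d\,f(z)-k\log z)$. The derivative of the exponent vanishes at $z_0$, because $z_0f'(z_0)=k/d$. Since $d\,z_0^2\leq3k$, Taylor's formula shows that for fixed $v$ the exponent differs from its value at $z_0$ by
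$$
-\frac{v^2}2\Big(1+\frac{z_0f''(z_0)}{f'(z_0)}\Big)+O(k^{-1/2}).
$$
The bracket tends to a positive limit $b$, which equals $2$ if $\lambda=0$. The ratios $\cot z/\cot z_0$ and $\sin z_0/\sin z$ tend to $1$.

On the contour we have $|\cot z|\leq\max(1,\cot z_0)$ and $|\sin z|\geq\sin z_0$, so these ratios are bounded. The product formula for the sine gives $|z/\sin z|\leq z_0/\sin z_0$, since $|1\pm z/(\pi r)|\geq1\pm z_0/(\pi r)$ for $r\geq1$. Finally, $|z/z_0|^{-k}=(1+v^2/k)^{-k/2}\leq(1+v^2/2)^{-1}$ for $k\geq2$. Dominated convergence proves the claim.
\end{proof}

By Theorem~\ref{theo:second}, we have to find the sign of $J_{d,k}[\widehat R_\ell]$. If (a) were false, it would fail along a sequence of pairs $(d,k)$ with $d\to\infty$ which belongs to one of the following three cases, with $\lim k/d<\lambda_c$. Part (b) is contained in the third case.

\smallskip\noindent\textit{Case 1: $k$ is fixed.}
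By~\eqref{eq:A_asympt} and $b_d\sim d^3/12$, the first term of~\eqref{eq:Delta} is asymptotic to
$$
\frac{5kd}{4\,\Gamma(\frac k2+3)}\Big(\frac{d^3}6\Big)^{k/2+2}.
$$
This has order $d^{3k/2+7}$, whereas the second term is $O(d^{3k/2+6})$. So $\Delta_{d,k}>0$ for large $d$.

\smallskip\noindent\textit{Case 2: $k\to\infty$ and $k/d\to0$.}
Here $\cot^2z_0\sim d/(3k)$ tends to infinity and is $o(d)$. By Lemma~\ref{lem:saddle}, the term with $c^2$ in~\eqref{eq:R6hat} dominates the others after $J_{d,k}$ is applied. Its contribution is positive, because $(\ii\cot z_0)^2<0$.

\smallskip\noindent\textit{Case 3: $k/d\to\lambda\in(0,1)$.}
Fix an even $\ell\geq4$. As $d\to\infty$, the normalized Gegenbauer polynomial tends to $t^\ell$, and $\tau/d$ tends to multiplication by $c$. By~\eqref{eq:R}, we have coefficientwise
$$
\frac{\widehat R_\ell}{d^2}\longrightarrow-\frac{\ell-2}2+(\ell-1)\big(cL_\ell-c^2L_\ell^\sharp\big)=-\sum_{n=0}^Ns_nc^{2n},
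$$
where
$$
N:=\frac\ell2-2,\qquad s_n:=\sum_{\substack{3\leq j\leq\ell-1-2n\\j\text{ odd}}}\frac{\ell-1}{j(j+2n-2)}.
$$
With $\zeta:=\cot^2\psi(\lambda)$, Lemma~\ref{lem:saddle} gives
$$
\lim_{d\to\infty}\frac{J_{d,k}[\widehat R_\ell]}{d^2A[d,k]}=r_\ell:=-\sum_{n=0}^Ns_n(-\zeta)^n.
$$
The numbers $s_n$ are positive and strictly decreasing. If $\lambda\geq\lambda_c$, then $\zeta\leq1$, so the alternating sum is positive and $r_\ell<0$. This proves (b).

If $\lambda<\lambda_c$, then $\zeta>1$. Let $\ell\to\infty$ through $\ell\equiv2\pmod4$, so that $N$ is odd. For fixed $n$, the number $s_{N-n}$ tends to $\frac13+\frac15+\ldots+\frac1{2n+3}$, and it never exceeds $2n+3$ times this limit. By dominated convergence,
$$
\frac{r_\ell}{\zeta^N}\longrightarrow\sum_{n=0}^\infty\Big(\frac13+\frac15+\ldots+\frac1{2n+3}\Big)(-\zeta)^{-n}=\frac1{1+\zeta^{-1}}\sum_{n=0}^\infty\frac{(-\zeta)^{-n}}{2n+3}>0.
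$$
Hence $r_\ell>0$ for some $\ell$, and the harmonics of this degree increase $F_k$ for large $d$. This completes the proof of (a). \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:min}}
From now on, $\varphi$ is an arbitrary directional distribution. For $\gamma>0$, take a Poisson process on $\bS\times(0,\infty)$ with intensity $\gamma\,\varphi(\dd u)\dd t$, and let $\Pi_\gamma$ be its image under $(u,t)\mapsto u/t$. Note that $\Pi_\gamma$ has the law of $\gamma\Pi_1$. Define the centrally symmetric polytope
$$
P_\gamma:=\{x\in\R^d:|\la v,x\ra|\leq1\text{ for all }v\in\Pi_\gamma\}.
$$
It is a.s.\ simple. Indeed, the two hyperplanes bounding one slab are disjoint. Hyperplanes from different slabs with linearly dependent normals can have a common point only if their distances $t$ satisfy a nontrivial linear relation, which has probability zero.

\begin{lemma}\label{lem:symmetric}
For all $k\in\{1,\ldots,d\}$ we have $F_k(\varphi)=\E f_{d-k}(P_1)$.
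\end{lemma}
\begin{proof}
The external angles of a polytope at its vertices add up to $1$. Apply this to every face of codimension $k$ of a simple polytope. It follows that $f_{d-k}$ is the sum, over all vertices, of a symmetric function $\vartheta_k(U)$ of the $d$ outer unit normals at the vertex. We have $\P[x\in\cZ_\varphi]=\P[x\in P_1]=\eee^{-\Phi(x)}$. By the Mecke formula, both expectations equal
$$
\frac{2^d}{d!}\int_{\R^d}\eee^{-\Phi(x)}\int_{\bS^d}\vartheta_k(U)\,|\det U|\prod_{i=1}^d\ind_{\{\la u_i,x\ra>0\}}\,\varphi^{\otimes d}(\dd U)\,\dd x.
$$
For $\cZ_\varphi$, the factor $2^d$ comes from the intensity. For $P_1$, it counts the choices of one side in each of $d$ slabs, which contribute equally because $\varphi$ is even.
\end{proof}

Stanley~\cite{Sta} proved that the $h$-vector of a centrally symmetric simplicial $d$-polytope satisfies $h_i\geq\binom di$ for all $i$. We apply this to the polar of $P_1$, for which $h_1=f_{d-1}(P_1)-d$, and obtain
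$$
f_{d-k}(P_1)=\sum_{i=0}^k\binom{d-i}{k-i}h_i\geq2^k\binom dk+\binom{d-1}{k-1}\big(f_{d-1}(P_1)-2d\big).
$$
Since $f_{d-1}(P_1)\geq2d$, the inequality follows from Lemma~\ref{lem:symmetric}.

If the tessellation is parallel, then $\cZ_\varphi$ is a parallelotope and equality holds. Otherwise, the support of $\varphi$ contains pairwise non-parallel vectors $u_1,\ldots,u_{d+1}$ which span $\R^d$. The polytope $\{x:|\la u_j,x\ra|\leq1\text{ for all }j\}$ has $2d+2$ facets. With positive probability, the process has one point close to each $(u_j,1)$ and all its other points have large $t$. Then $f_{d-1}(P_1)=2d+2$, so the inequality is strict. \hfill$\Box$

\subsection{Proof of Theorem~\ref{theo:max}}
We begin with the first inequality in~\eqref{eq:order}. If it failed, then $F_k(\sigma)^{1/k}(k/d)^{3/2}$ would tend to $0$ along some sequence. Since $F_k\geq1$, this forces $k/d\to0$. We may assume that either $k$ is constant or $k\to\infty$. The first case contradicts~\eqref{eq:A_asympt}. In the second case, \eqref{eq:A} and Lemma~\ref{lem:saddle} give $F_k(\sigma)\geq(d/k)^kz_0^{-k}$ for large $d$, with $z_0^2\leq3k/d$, which is again a contradiction.

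\smallskip\noindent\textit{Step 1: Circumscribed ellipsoids.}
For a symmetric convex body $P$, let $\mu(P)$ be the infimum of $\int h(E,u)\varphi(\dd u)$ over all centered ellipsoids $E\supset P$. This functional is increasing and $1$-homogeneous. A face of $P_1$ of codimension $k$ is specified by $k$ slabs and one side of each. So Lemma~\ref{lem:symmetric} and the Mecke formula give
$$
F_k(\varphi)=\frac1{k!}\,\E\int\vol_k\big\{(\la u_1,x\ra,\ldots,\la u_k,x\ra):x\in P_1\big\}\,\varphi(\dd u_1)\ldots\varphi(\dd u_k).
$$
If $P_1\subset E$, then by Hadamard's inequality the volume is at most $\kappa_k\prod_ih(E,u_i)$, where $\kappa_k$ is the volume of the $k$-dimensional unit ball. Hence
\begin{equation}\label{eq:mu}
F_k(\varphi)\leq\frac{\kappa_k}{k!}\,\E\mu(P_1)^k.
\end{equation}

Couple the processes $\Pi_\gamma$ so that they increase with $\gamma$ and have independent increments. Consider the optimal design problem~\cite{KW}, dual to the problem of the L\"owner ellipsoid,
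$$
V_\gamma:=\max_w\Big(\log\det\sum_{v\in\Pi_\gamma}w_vvv^\top-\sum_{v\in\Pi_\gamma}w_v\Big),
$$
where $w\geq0$ is finitely supported. By the convexity of $v\mapsto vv^\top$, only the finitely many vertices of $\conv(\pm\Pi_\gamma)$ need to be used. So the maximum is attained, and the optimal matrix $M_\gamma=\sum w_vvv^\top$ is unique by strict concavity. Put
$$
|v|_\gamma:=\la v,M_\gamma^{-1}v\ra^{1/2},\qquad W_\gamma:=\int_\bS|u|_\gamma\,\varphi(\dd u).
$$
Rescaling $w$ shows that the optimal weights add up to $d$. Thus $\la x,M_\gamma x\ra\leq d$ on $P_\gamma$, and
\begin{equation}\label{eq:muW}
\mu(P_\gamma)\leq\sqrt d\,W_\gamma.
\end{equation}
At time $\gamma$, new points with $|v|_\gamma\geq r$ arrive at rate $W_\gamma/r$. If a new point has $|v|_\gamma=r>1$, then giving it the weight $1-r^{-2}$ shows that it raises $V_\gamma$ by at least
$$
\varrho(r):=2\log r-1+r^{-2}.
$$

\smallskip\noindent\textit{Step 2: The growth of $V_\gamma$.}
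We may assume that $\int uu^\top\varphi(\dd u)=\frac1d\mathrm{Id}$, which is Lewis' position~\cite{Lew}. Indeed, let $T\in SL(d)$ minimize $\int|Tu|\varphi(\dd u)$. The first-order condition says that the normalized image of $|Tu|\varphi(\dd u)$ under $u\mapsto Tu/|Tu|$ has this property, and that measure is the directional distribution of a linear image of the tessellation.

\begin{lemma}\label{lem:V}
The variables $V_\gamma$ are integrable, $\E V_\gamma=\E V_1+2d\log\gamma$, and $\P[V_2-V_1>32d]\leq\eee^{-2d}$.
\end{lemma}
\begin{proof}
Let $D_\gamma$ be the largest value of $|\det(v_1,\ldots,v_d)|$ with $v_i\in\Pi_\gamma$. Unit weights on these $d$ points give $V_\gamma\geq2\log D_\gamma-d$. The Cauchy--Binet formula gives $\det\sum w_vvv^\top\leq D_\gamma^2(\sum w_v)^d/d!$, whence $V_\gamma\leq2\log D_\gamma$. We claim that
\begin{equation}\label{eq:D}
\E(d^dD_1)^{1/2}\leq(2\eee)^d,\qquad\E(d^dD_1)^{-1/2}\leq(2\eee)^d.
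\end{equation}
The norms of the points of $\Pi_1$ are $1/t_1>1/t_2>\ldots$, where the $t_i$ form a unit rate Poisson process. So $D_1\leq(t_1\cdots t_d)^{-1}$. The ratios $t_i/t_{d+1}$, $i\leq d$, are uniform order statistics independent of $t_{d+1}$. Hence $\E D_1^{1/2}\leq2^d\,\Gamma(\frac d2+1)/d!$, which implies the first bound.

For the second bound, split $\Pi_1$ into $d$ independent copies of $\Pi_{1/d}$. From the $j$-th copy choose the point $v_j$ farthest from the span of $v_1,\ldots,v_{j-1}$. Let $\pi_j$ be the projection onto the orthogonal complement of this span. The distance equals $\frac1d\int|\pi_ju|\varphi(\dd u)/X_j$, where $X_1,\ldots,X_d$ are independent standard exponential variables. Since $\int|\pi_ju|\varphi(\dd u)\geq\int|\pi_ju|^2\varphi(\dd u)=(d-j+1)/d$, we get $D_1\geq d!\,d^{-2d}/(X_1\cdots X_d)$. Therefore $\E(d^dD_1)^{-1/2}\leq\eee^{d/2}$, and~\eqref{eq:D} is proved.

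The first two assertions follow, because $V_\gamma$ has the law of $V_1+2d\log\gamma$. Since $D_2$ has the law of $2^dD_1$, the Cauchy--Schwarz inequality gives
$$
\E\eee^{(V_2-V_1)/8}\leq\eee^{d/8}\,\E(D_2/D_1)^{1/4}\leq\eee^{d/8}\,2^{d/4}(2\eee)^d\leq\eee^{2d}.
$$
Markov's inequality yields the last assertion.
\end{proof}

\smallskip\noindent\textit{Step 3: Facets.}
Given $\Pi_1$, the reciprocal of the largest value of $|v|_1$ on $\Pi_{1+a}\setminus\Pi_1$ is exponential with rate $aW_1$. Counting only the gain from this one point, we obtain
$$
2d\log(1+a)=\E[V_{1+a}-V_1]\geq\E\int_0^1\varrho(1/t)\,aW_1\eee^{-aW_1t}\dd t.
$$
Divide by $a$ and let $a\downarrow0$. Since $\int_0^1\varrho(1/t)\dd t=\frac43$, monotone convergence gives $\E W_1\leq\frac32d$. By~\eqref{eq:mu} and~\eqref{eq:muW}, we conclude that $F_1(\varphi)\leq2\sqrt d\,\E W_1\leq3d^{3/2}$, which is~\eqref{eq:three}.

\smallskip\noindent\textit{Step 4: Arbitrary codimension.}
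Let $N_\gamma$ count the points $v$ which arrive at some time $t\in(1,\gamma]$ and satisfy $|v|_{t-}\geq2$. Since $\varrho(2)>\frac12$, we have $N_2\leq2(V_2-V_1)$. The counting process $N_\gamma$ has stochastic intensity $W_{\gamma-}/2$, and $\frac12(1-\eee^{-1})>\frac14$. Hence $\exp(-N_\gamma+\frac14\int_1^\gamma W_t\dd t)$ is a nonnegative supermartingale starting at $1$. With $L:=264$, Lemma~\ref{lem:V} gives
$$
\P\Big[\int_1^2W_t\,\dd t>Ld\Big]\leq\P[N_2>64d]+\eee^{64d-Ld/4}\leq2\eee^{-2d}\leq\eee^{-d}.
$$
By~\eqref{eq:muW} and monotonicity, $\mu(P_2)\leq\sqrt d\,W_t$ for all $t\leq2$. Therefore $\P[\mu(P_2)>Ld^{3/2}]\leq\eee^{-d}$.

For every integer $n\geq1$, the polytope $P_{2n}$ is the intersection of $n$ independent copies of $P_2$. It also has the law of $P_1/(2n)$. It follows that $\P[\mu(P_1)>2nLd^{3/2}]\leq\eee^{-nd}$. So for $k\leq d$,
$$
\E\mu(P_1)^k\leq(2Ld^{3/2})^k\sum_{n=0}^\infty\big((n+1)\eee^{-n}\big)^d\leq3\,(2Ld^{3/2})^k.
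$$
Inserting this into~\eqref{eq:mu} and using $\kappa_k\leq(2\pi\eee/k)^{k/2}$ and $k!\geq(k/\eee)^k$ proves the last inequality in~\eqref{eq:order}. \hfill$\Box$

\begin{thebibliography}{99}

\bibitem{Bod} O.~Bodini. The active ranking algorithm of Jamieson and Nowak: exact constant, Poisson zero cells, and the refutation of the $O(d\log n)$ bound. Preprint, arXiv:2612.05600, 2026.

\bibitem{Fri} E.~Friedman. Active learning for smooth problems. In \textit{Proceedings of the 22nd Conference on Learning Theory}, 2009.

\bibitem{K20} Z.~Kabluchko. Expected $f$-vector of the Poisson zero polytope and random convex hulls in the half-sphere. \textit{Mathematika}, 66:1028--1053, 2020.

\bibitem{K21} Z.~Kabluchko. Angles of random simplices and face numbers of random polytopes. \textit{Adv. Math.}, 380:107612, 2021.

\bibitem{K23} Z.~Kabluchko. Face numbers of high-dimensional Poisson zero cells. arXiv:2110.08201, 2021.

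\bibitem{KW} J.~Kiefer and J.~Wolfowitz. The equivalence of two extremum problems. \textit{Canad. J. Math.}, 12:363--366, 1960.

\bibitem{Lew} D.~R. Lewis. Finite dimensional subspaces of $L_p$. \textit{Studia Math.}, 63:207--212, 1978.

\bibitem{Mah} S.~Mahalanabis. A note on active learning for smooth problems. Preprint, arXiv:1103.3095, 2011.

\bibitem{Pla} R.~L. Plackett. A reduction formula for normal multivariate integrals. \textit{Biometrika}, 41:351--360, 1954.

\bibitem{Rei85} S.~Reisner. Random polytopes and the volume-product of symmetric convex bodies. \textit{Math. Scand.}, 57:386--392, 1985.

\bibitem{Rei86} S.~Reisner. Zonoids with minimal volume-product. \textit{Math. Z.}, 192:339--346, 1986.

\bibitem{Sch82} R.~Schneider. Random polytopes generated by anisotropic hyperplanes. \textit{Bull. London Math. Soc.}, 14:549--553, 1982.

\bibitem{Sch09} R.~Schneider. Weighted faces of Poisson hyperplane tessellations. \textit{Adv. in Appl. Probab.}, 41:682--694, 2009.

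\bibitem{Sch16} R.~Schneider. Second moments related to Poisson hyperplane tessellations. \textit{J. Math. Anal. Appl.}, 434:1365--1375, 2016.

\bibitem{SW} R.~Schneider and W.~Weil. \textit{Stochastic and Integral Geometry}. Springer, Berlin, 2008.

\bibitem{Sta} R.~P. Stanley. On the number of faces of centrally-symmetric simplicial polytopes. \textit{Graphs Combin.}, 3:55--66, 1987.

\end{thebibliography}

\end{document}
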